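\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LE}{\mathrm{LE}}

\begin{document}

\title{A short proof of the looping constant formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine and Peres expressed three limits in terms of the looping constant of $\Z^d$: the ratio of spanning unicycles to rooted spanning trees, the mean sandpile height at the origin, and the mean cycle length of a uniform spanning unicycle. We give a short proof of their theorem. A single application of dominated convergence replaces the wired uniform spanning forest of $\Z^d$, its one-end property, and the infinite-volume sandpile measure. Two direct counts replace the burning bijection and Merino's theorem.
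\end{abstract}

\maketitle

Let $d\geq 2$, and write $o$ for the origin of $\Z^d$. The \emph{looping constant} $\xi$ is the mean number of neighbors of $o$ visited by the infinite loop-erased random walk from $o$ (see section~\ref{sec:loop}). This note concerns three statistics of a large finite set $V\subset\Z^d$ whose limits are determined by $\xi$.

Form a multigraph $G_V$ by identifying all sites outside $V$ to one vertex $s$, discarding loops and keeping parallel edges. A \emph{spanning unicycle} is a connected spanning subgraph with exactly one cycle, where two parallel edges count as a cycle of length~$2$. Write $\kappa(G)$ and $u(G)$ for the numbers of spanning trees and spanning unicycles of a multigraph $G$.

A \emph{stable sandpile} on $V$ is a function $\sigma:V\to\{0,\ldots,2d-1\}$, which counts grains. The sandpile chain adds a grain at a uniform site of $V$ and then, as long as some site holds $2d$ or more grains, moves one grain from that site to each of its neighbors. Grains leaving $V$ disappear. The stationary law of this chain is uniform on its recurrent states \cite{Dhar90}.

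Let $\partial V$ be the set of sites outside $V$ with a neighbor in $V$. A \emph{standard exhaustion} is a sequence $\{o\}=V_1\subset V_2\subset\cdots$ with union $\Z^d$ such that $\#V_n=n$ and $\#\partial V_n=o(n)$. Put $G_n=G_{V_n}$ and
\begin{align*}
\tau_n&=\frac{u(G_n)}{n\,\kappa(G_n)},\\
\zeta_n&=\EE\,\sigma(o),\quad\text{for $\sigma$ a uniform recurrent sandpile on $V_n$},\\
\lambda_n&=\text{mean cycle length of a uniform spanning unicycle of $G_n$}.
\end{align*}
The Tutte polynomial of $G_n$ satisfies $T_n(1,y)=\sum_A (y-1)^{\#A-n}$, summed over the edge sets $A$ of connected spanning subgraphs. So $\tau_n$ can also be written as $\partial_yT_n(1,1)/(nT_n(1,1))$.

\begin{theorem}[Levine and Peres \cite{LP14}]\label{thm:main}
We have $\xi>1$, and along every standard exhaustion of $\Z^d$,
\[
\tau_n\to\frac{\xi-1}{2},\qquad
\zeta_n\to d+\frac{\xi-1}{2},\qquad
\lambda_n\to\frac{2d-2}{\xi-1}.
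\]
\end{theorem}

In the plane $\xi=\frac54$ \cite{PPR11,KeW15}, so the three limits are $\frac18$, $\frac{17}8$ and $8$.

Poghosyan and Priezzhev \cite{PP10} found the link between $\xi$ and sandpile heights in $\Z^2$. The proof of Theorem~\ref{thm:main} in \cite{LP14} takes limits using the one-end property of the wired uniform spanning forest \cite{Pem91,BLPS} and the infinite-volume sandpile measure of Athreya and J\'arai \cite{AJ}. It connects the limits through the burning bijection \cite{MD92} and Merino's theorem on the Tutte polynomial \cite{Merino}. The combinatorial side was revisited by J\'arai \cite[\S5.5.2]{Jarai}, with a burning bijection anchored at the origin, and by Kassel and Wilson \cite{KaW16}, who relate loop-erased walk, unicycles and sandpile density on any finite graph.

Our main simplification is in the passage to the limit. Whether a loop-erased walk visits a given site is not a local event, and this is what calls for the one-end theorem in \cite{LP14}. We write its probability as a series dominated by the hitting time distribution of simple random walk, and take the limit term by term. The argument is the same in every dimension. It is uniform in the domain, so it handles both the value at the origin and the average over $V_n$.

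Apart from textbook facts, we quote two classical results about finite graphs: Pemantle's description of a path in the uniform spanning tree, and Dhar's burning test. Each is stated where it is first needed. Section~\ref{sec:loop} takes the limit. Sections~\ref{sec:burn} and~\ref{sec:uni} prove two exact identities, which are not themselves new, and section~\ref{sec:proof} combines the three.

\section{The looping constant}\label{sec:loop}

Let $S$ be simple random walk on $\Z^d$, with law $\PP_z$ when started at $z$. For finite $V$, let $T=\min\{t\geq0: S_t\notin V\}$. The \emph{loop-erasure} $\LE(\omega)$ of a finite walk $\omega$ is the self-avoiding path obtained by removing each cycle as soon as it forms. Put
\[
\alpha_V=\LE(S_0,\ldots,S_T),\qquad S_0=o.
\]
Let $Q_r=[-r,r]^d\cap\Z^d$. The infinite loop-erased random walk $\alpha$ is defined by
\begin{equation}\label{eq:alpha}
\PP(\alpha\text{ begins with }\gamma)=\lim_{r\to\infty}\PP(\alpha_{Q_r}\text{ begins with }\gamma)
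\end{equation}
for finite paths $\gamma$, and $\xi=\sum_{y\sim o}\PP(y\in\alpha)$. The limit \eqref{eq:alpha} is due to Lawler \cite[Prop.~7.4.2]{Lawler}; its existence also comes out of the proof of Lemma~\ref{lem:limit}.

We write $V\to\Z^d$ for a limit along any sequence of finite sets, not necessarily nested, that eventually contain each cube $Q_r$. Let $g_V(z)$ be the mean number of visits to $o$ before time $T$ under $\PP_z$, and set
\[
h_V(z)=g_V(o)-g_V(z).
\]
Since $g_V(z)$ is $g_V(o)$ times a hitting probability, $h_V\geq0$. The first lemma is a standard property of the potential kernel (compare \cite[Ch.~4]{LL10}), and we include its proof.

\begin{lemma}\label{lem:kernel}
For each $z$, the quantity $h_V(z)$ has a finite limit $a(z)$ as $V\to\Z^d$.
\end{lemma}

\begin{proof}
Let $\phi(\theta)=\frac1d\sum_{j}\cos\theta_j$, and define the even function
\[
a(z)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{1-\cos(z\cdot\theta)}{1-\phi(\theta)}\,d\theta .
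\]
The integrand is bounded because $1-\phi(\theta)\geq c|\theta|^2$. Averaging $\cos(z\cdot\theta)$ over the neighbors of $z$ multiplies it by $\phi(\theta)$, so $\EE_z\,a(S_1)-a(z)=\mathbf 1\{z=o\}$. Thus $a(S_t-z)-\#\{j<t:S_j=z\}$ is a martingale. Optional stopping at $T$ and the symmetry of the Green function give $\EE_o\,a(S_T-z)=a(z)+g_V(z)$. Subtracting this from the case $z=o$ yields
\[
h_V(z)=a(z)+\EE_o\big[a(S_T)-a(S_T-z)\big].
\]
The function $(e^{-iz\cdot\theta}-1)/(1-\phi(\theta))$ is $O(1/|\theta|)$, hence integrable since $d\geq2$. By the Riemann--Lebesgue lemma, $a(x)-a(x-z)\to0$ as $|x|\to\infty$. As $S_T\notin V$, the last expectation tends to $0$.
\end{proof}

\begin{lemma}\label{lem:limit}
For each $y\neq o$, we have $\PP(y\in\alpha_V)\to\PP(y\in\alpha)$ as $V\to\Z^d$.
\end{lemma}

\begin{proof}
Assume $y\in V$. Give a walk of $k$ steps the weight $(2d)^{-k}$. For a self-avoiding path $\gamma$ from $o$ to $y$, let $w(\gamma)$ be the total weight of the walks from $o$ to $y$ that do not return to $o$ and have loop-erasure $\gamma$. Let $w_V(\gamma)$ be the weight of those that stay in $V$. Read backwards, all these walks go from $y$ to a first visit to $o$. Hence
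\begin{equation}\label{eq:summable}
\sum_\gamma w(\gamma)=\PP_y(S\text{ hits }o)\leq1 .
\end{equation}
Moreover $w_V(\gamma)\leq w(\gamma)$, and $w_V(\gamma)\to w(\gamma)$ as $V\to\Z^d$.

Let $p_V(\gamma)$ be the probability that $\alpha_V$ begins with $\gamma$. This is zero unless $\gamma\subset V$, so suppose $\gamma\subset V$. Cut $(S_0,\ldots,S_T)$ at its last visit to $o$ and at its last visit to $y$. The path $\alpha_V$ begins with $\gamma$ exactly when these cuts produce, in order, a closed walk at $o$ in $V$, a walk counted by $w_V(\gamma)$, and a walk from $y$ that leaves $V$ without returning to $\gamma$. Therefore, with $R=\min\{t\geq1:S_t\in\gamma\}$,
\begin{equation}\label{eq:cut}
p_V(\gamma)=g_V(o)\,w_V(\gamma)\,\PP_y(T<R).
\end{equation}
Since $o\in\gamma$, the walk from $y$ does not visit $o$ before time $R$. The strong Markov property gives $g_V(y)=\EE_y[g_V(S_R);\,R<T]$. Subtracting both sides from $g_V(o)$ and rearranging, we get
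\[
g_V(o)\,\PP_y(T<R)=h_V(y)-\EE_y\big[h_V(S_R);\,R<T\big].
\]
The right side is at most $h_V(y)$. As $V\to\Z^d$, it converges to $a(y)-\EE_y[a(S_R);\,R<\infty]$, because $T\to\infty$ and $h_V\to a$ on the finite set $\gamma$.

Thus $p_V(\gamma)$ has a limit that does not depend on the sequence of domains. Taking cubes identifies it as $\PP(\alpha\text{ begins with }\gamma)$. Also, once $V$ is so large that $h_V(y)\leq a(y)+1$, we have
\[
p_V(\gamma)\leq (a(y)+1)\,w(\gamma)\qquad\text{for all }\gamma .
\]
By \eqref{eq:summable} and dominated convergence,
\[
\PP(y\in\alpha_V)=\sum_\gamma p_V(\gamma)\longrightarrow\sum_\gamma\PP(\alpha\text{ begins with }\gamma)=\PP(y\in\alpha).\qedhere
\]
\end{proof}

To pass from walks to trees we use the following result; see also \cite{Wilson}.

\begin{theorem}[Pemantle \cite{Pem91}]\label{thm:pem}
In a uniform spanning tree of a finite connected multigraph, the path from $y$ to $z$ is distributed as the loop-erasure of a simple random walk from $y$ stopped on reaching $z$.
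\end{theorem}

In a rooted tree, $y$ is a \emph{descendant} of $x$ if $y\neq x$ and the path from $y$ to the root contains $x$. For $x\in V$, let $D_x$ be the number of neighbors of $x$ among its descendants in a uniform spanning tree of $G_V$ rooted at $s$.

\begin{corollary}\label{cor:desc}
For every $\epsilon>0$ there is an $r$ such that $|\EE D_x-\xi|<\epsilon$ for all finite $V$ and all $x$ with $x+Q_r\subset V$.
\end{corollary}

\begin{proof}
Let $r\geq1$. By Theorem~\ref{thm:pem} and translation by $-y$, a neighbor $y$ of $x$ is a descendant of $x$ with probability $\PP(x-y\in\alpha_{V-y})$. The set $V-y$ contains $Q_{r-1}$. Apply Lemma~\ref{lem:limit} and sum over the $2d$ values of $x-y$.
\end{proof}

\section{Burning test}\label{sec:burn}

Let $H$ be a finite loopless multigraph, not necessarily connected, with a root $\rho$. Let $f$ assign a nonnegative integer to each of the other vertices. Start with only $\rho$ burnt, and repeatedly burn any vertex $v$ that is joined to burnt vertices by more than $f(v)$ edges. Burning one vertex never prevents another from burning, so the final burnt set does not depend on the order. If it contains every vertex, we say that $f$ \emph{burns $H$ from $\rho$}. This forces $f(v)<\deg v$ for all $v\neq\rho$.

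\begin{theorem}[Dhar \cite{Dhar90}; see also {\cite[\S4]{HLMPPW}}]\label{thm:dhar}
A stable sandpile $\sigma$ on $V$ is recurrent if and only if $f=2d-1-\sigma$ burns $G_V$ from $s$.
\end{theorem}

The next identity, and the idea of holding back the fire at one vertex, go back to Priezzhev \cite{Priezzhev}; see also \cite[\S5.5.2]{Jarai}. We only need to count, so no bijection has to be constructed.

\begin{lemma}\label{lem:height}
If $\sigma$ is a uniform recurrent sandpile on $V$ and $x\in V$, then
\[
\EE\,\sigma(x)=d+\frac{\EE D_x-1}{2}.
\]
\end{lemma}

\begin{proof}
We first work on any $(H,\rho)$ as above, with a vertex $x\neq\rho$. Let $N(H,\rho)$ be the number of functions that burn $H$ from $\rho$. For a function $f$, let $W(f)$ be the set left unburnt when $x$ is forbidden to burn. For a spanning tree $t$ rooted at $\rho$, let $W(t)$ consist of $x$ and its descendants.

Fix a vertex set $W$ containing $x$ but not $\rho$. Let $H_0$ and $H_1$ be the subgraphs induced on the complement of $W$ and on $W$. For $v\in W$, let $b(v)$ be the number of edges from $v$ to $H_0$. We have $W(f)=W$ exactly when $f$ burns $H_0$ from $\rho$ and $f\geq b$ on $W\setminus\{x\}$. If $x$ is then allowed to burn, it is the only vertex that can go next. So $f$ burns $H$ and has $W(f)=W$ if and only if
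\begin{itemize}
\item the restriction of $f$ to $H_0$ burns $H_0$ from $\rho$;
\item $0\leq f(x)<b(x)$;
\item on $W\setminus\{x\}$, the function $f-b$ is nonnegative and burns $H_1$ from $x$.
\end{itemize}
These conditions involve disjoint sets of vertices, so they are met by $N(H_0,\rho)\,b(x)\,N(H_1,x)$ functions.

A tree with $W(t)=W$ consists of spanning trees of $H_0$ and $H_1$ and one edge from $x$ to $H_0$. There are $\kappa(H_0)\,b(x)\,\kappa(H_1)$ of these. Summing over $W$ shows that $N(H,\rho)=\kappa(H)$, by induction on the number of vertices; both are $1$ for a single vertex. Hence the two counts agree for each $W$.

Now take $(H,\rho)=(G_V,s)$ and $f=2d-1-\sigma$. By Theorem~\ref{thm:dhar} and the counts above, $W(f)$ has the same law as $W(t)$ for a uniform tree $t$. Given $W(f)=W$, the value $f(x)$ is uniform on $\{0,\ldots,b(x)-1\}$. For $W=W(t)$ we have $b(x)=2d-D_x$. Thus $\EE f(x)=(2d-\EE D_x-1)/2$, which is the claim.
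\end{proof}

\section{Unicycles}\label{sec:uni}

In this section $n=\#V$, $\kappa=\kappa(G_V)$ and $u=u(G_V)$. Let $m$ be the number of edges of $G_V$ and $\delta$ the degree of $s$.

The following identity can be deduced from Lemma~\ref{lem:height} and Merino's theorem \cite{Merino}, and it is closely related to the count of cycle-rooted trees in \cite{KaW16}. We prove it directly, by looking at edges that join a vertex to a descendant. Such edges also underlie Gessel and Sagan's depth-first expansion of the Tutte polynomial \cite{GS96}.

\begin{lemma}\label{lem:uni}
$\displaystyle \frac{2u}{\kappa}=\sum_{x\in V}\EE D_x+\delta-n.$
\end{lemma}

\begin{proof}
Given a spanning tree $t$ rooted at $s$, call an edge of $G_V$ \emph{lineal} if one of its ends is a descendant of the other. Sorting these edges by the end nearer the root shows that there are $\delta+\sum_{x\in V}D_x$ of them. They include the $n$ edges of $t$. So $\kappa$ times the right side counts the pairs $(t,e)$ in which $e$ is a lineal edge outside $t$.

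Each such pair gives a unicycle $t\cup\{e\}$ with $e$ on its cycle. Conversely, fix a spanning unicycle $U$, and let $z$ be the vertex of its cycle nearest to $s$ in $U$. Delete an edge $e$ of the cycle. In the remaining tree, the paths from the two ends of $e$ to $s$ follow the cycle and first meet at $z$. So $e$ is lineal precisely when $z$ is one of its ends. The cycle has exactly two such edges, and therefore $U$ arises from exactly two pairs.
\end{proof}

We also need two simple observations, both of which appear in some form in \cite{LP14}. First, count all pairs $(t,e)$ with $e\notin t$. Each tree occurs in $m-n$ pairs, and each unicycle arises once for every edge of its cycle. So the mean cycle length $\lambda(V)$ of a uniform spanning unicycle satisfies
\begin{equation}\label{eq:length}
\lambda(V)\,u=(m-n)\,\kappa .
\end{equation}

Second, if $q$ unit squares have all four corners in $V$, then
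\begin{equation}\label{eq:squares}
u\geq(2d)^{-3}q\,\kappa .
\end{equation}
Indeed, fix such a square and one side $yz$. With probability $(2d)^{-3}$, a random walk from $y$ goes straight to $z$ along the other three sides. By Theorem~\ref{thm:pem}, at least $(2d)^{-3}\kappa$ spanning trees contain those three sides. Adding $yz$ turns them into distinct unicycles whose cycle is the given square.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $V=V_n$. Since $V_n\to\Z^d$, Corollary~\ref{cor:desc} gives $\EE D_o\to\xi$. By Lemma~\ref{lem:height},
\[
\zeta_n\to d+\frac{\xi-1}{2}.
\]

For fixed $r$, if $x\in V_n$ and $x+Q_r\not\subset V_n$, then $x+Q_r$ meets $\partial V_n$. There are at most $\#Q_r\cdot\#\partial V_n=o(n)$ such $x$. Since $0\leq D_x\leq2d$, Corollary~\ref{cor:desc} implies $\frac1n\sum_{x\in V_n}\EE D_x\to\xi$. Also $\delta\leq2d\,\#\partial V_n=o(n)$. Dividing the identity of Lemma~\ref{lem:uni} by $2n$, we obtain
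\[
\tau_n\to\frac{\xi-1}{2}.
\]

The case $r=1$ of the count above shows that $q\geq n-o(n)$. So \eqref{eq:squares} gives $(\xi-1)/2\geq(2d)^{-3}$, and in particular $\xi>1$. Finally, summing degrees gives $2m=2dn+\delta$, so by \eqref{eq:length},
\[
\lambda_n=\frac{(m-n)/n}{\tau_n}\to\frac{2d-2}{\xi-1}. \tag*{\qed}
\]

\section{Concluding remarks}

The hypothesis $\#\partial V_n=o(n)$ was needed only for $\tau_n$ and $\lambda_n$. The limit of $\zeta_n$ holds along any sequence $V\to\Z^d$.

The proof of Lemma~\ref{lem:limit} shows why the one-end theorem can be avoided. Since loop-erasure never lengthens a walk, summing \eqref{eq:cut} over long paths gives
\begin{multline*}
\PP(\alpha_V\text{ reaches $y$ after more than $k$ steps})\\
\leq h_V(y)\,\PP_y(S\text{ first hits $o$ at a finite time greater than $k$}).
\end{multline*}
The last probability is the tail of a convergent series, so it tends to $0$ as $k\to\infty$ whether the walk is recurrent or transient. For $d\geq3$ even Lemma~\ref{lem:kernel} is immediate, because $g_V$ itself converges.

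\begin{thebibliography}{HLM+08}

\bibitem[AJ04]{AJ}
S.~R. Athreya and A.~A. J\'arai, Infinite volume limit for the stationary distribution of Abelian sandpile models, \emph{Comm. Math. Phys.} \textbf{249} (2004), 197--213.

\bibitem[BLPS01]{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, Uniform spanning forests, \emph{Ann. Probab.} \textbf{29} (2001), 1--65.

\bibitem[Dha90]{Dhar90}
D.~Dhar, Self-organized critical state of sandpile automaton models, \emph{Phys. Rev. Lett.} \textbf{64} (1990), 1613--1616.

\bibitem[GS96]{GS96}
I.~M. Gessel and B.~E. Sagan, The Tutte polynomial of a graph, depth-first search, and simplicial complex partitions, \emph{Electron. J. Combin.} \textbf{3}(2) (1996), R9.

\bibitem[HLM+08]{HLMPPW}
A.~E. Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp and D.~B. Wilson, Chip-firing and rotor-routing on directed graphs, in \emph{In and Out of Equilibrium 2}, Birkh\"auser, 2008, 331--364.

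\bibitem[J\'ar18]{Jarai}
A.~A. J\'arai, Sandpile models, \emph{Probab. Surv.} \textbf{15} (2018), 243--306. arXiv:1401.0354.

\bibitem[KaW16]{KaW16}
A.~Kassel and D.~B. Wilson, The looping rate and sandpile density of planar graphs, \emph{Amer. Math. Monthly} \textbf{123} (2016), 19--39. arXiv:1402.4169.

\bibitem[KeW15]{KeW15}
R.~W. Kenyon and D.~B. Wilson, Spanning trees of graphs on surfaces and the intensity of loop-erased random walk on planar graphs, \emph{J. Amer. Math. Soc.} \textbf{28} (2015), 985--1030. arXiv:1107.3377.

\bibitem[Law91]{Lawler}
G.~F. Lawler, \emph{Intersections of Random Walks}, Birkh\"auser, 1991.

\bibitem[LL10]{LL10}
G.~F. Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem[LP14]{LP14}
L.~Levine and Y.~Peres, The looping constant of $\Z^d$, \emph{Random Structures Algorithms} \textbf{45} (2014), 1--13. arXiv:1106.2226.

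\bibitem[MD92]{MD92}
S.~N. Majumdar and D.~Dhar, Equivalence between the Abelian sandpile model and the $q\to0$ limit of the Potts model, \emph{Physica A} \textbf{185} (1992), 129--145.

\bibitem[Mer97]{Merino}
C.~Merino L\'opez, Chip firing and the Tutte polynomial, \emph{Ann. Comb.} \textbf{1} (1997), 253--259.

\bibitem[Pem91]{Pem91}
R.~Pemantle, Choosing a spanning tree for the integer lattice uniformly, \emph{Ann. Probab.} \textbf{19} (1991), 1559--1574.

\bibitem[PP10]{PP10}
V.~S. Poghosyan and V.~B. Priezzhev, The problem of predecessors on spanning trees, arXiv:1010.5415.

\bibitem[PPR11]{PPR11}
V.~S. Poghosyan, V.~B. Priezzhev and P.~Ruelle, Return probability for the loop-erased random walk and mean height in sandpile: a proof, \emph{J. Stat. Mech.} (2011), P10004. arXiv:1106.5453.

\bibitem[Pri94]{Priezzhev}
V.~B. Priezzhev, Structure of two-dimensional sandpile. I. Height probabilities, \emph{J. Stat. Phys.} \textbf{74} (1994), 955--979.

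\bibitem[Wil96]{Wilson}
D.~B. Wilson, Generating random spanning trees more quickly than the cover time, in \emph{Proc. 28th ACM Symposium on Theory of Computing}, 1996, 296--303.

\end{thebibliography}

\end{document}
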